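\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}

\title{\textbf{Once-reinforcement does not preserve recurrence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the once-reinforced random walk, for which an edge has weight $1$ until it is first crossed and weight $a$ afterwards. We construct a subgraph of $\Z^2$ on which this walk is transient for every $a\neq1$, although the simple random walk is recurrent. We also construct periodic subgraphs of a ladder on which the speed is positive for all $a$ in a prescribed compact set avoiding $1$, while the walk is recurrent both for $a$ close to $1$ and for $a$ large. Thus reinforcement can destroy recurrence, and the phase diagram is not monotone in $a$.
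\end{abstract}

\noindent{\small{\bf A.M.S. Classification.} 60K35, 60J80}

\section{Introduction}

Let $G$ be a connected, locally finite graph and let $a>0$. Give weight $a$ to the edges that have already been crossed, in either direction, and weight $1$ to the others. The \emph{once-reinforced random walk} $(X_n)$ leaves its current position along an edge chosen with probability proportional to its weight. For $a=1$ it is the simple random walk, and for $a>1$ it is attracted by its own trace. Since the weights are bounded above and below, almost surely either every vertex or no vertex is visited infinitely often. We call the walk \emph{recurrent} if the first alternative has probability one, and \emph{transient} if the second does.

The model was introduced by Davis \cite{Davis}, who proved recurrence on $\Z$. The following is known on other graphs.
\begin{itemize}
\item \emph{Trees.} For $a\ge1$, the walk is recurrent on every recurrent tree \cite{ABGK}. On any tree there is a single critical value of $a$, the branching-ruin number \cite{CKS}. This gives recurrent trees on which the walk is transient for some $a<1$.
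\item \emph{Ladders.} On $\Z\times\{0,\dots,N\}$, the walk is recurrent for $a$ close to $1$ (Sellke \cite{Sellke}) and for $a$ large (Vervoort \cite{Vervoort}, Kious, Schapira and Singh \cite{KSS}); see also \cite{HLSX}. It is expected to be recurrent for all $a$.
\item \emph{Lattices.} Sidoravicius conjectured recurrence on $\Z^2$ and a phase transition in higher dimension; see \cite{KS}. Recent progress is due to Elboim and Kozma \cite{EK} and to Bou-Rabee and Peres \cite{BP}.
\end{itemize}
These results and conjectures all agree with the principle that attraction to the trace can only favour recurrence. This raises two questions. If the simple random walk on $G$ is recurrent, is the once-reinforced walk recurrent for all $a>1$? If it is recurrent for some $a>1$, does it remain so for larger $a$? The answers are positive on trees, and so are the answers to the analogous questions for linear reinforcement on any graph \cite{Poudevigne}. As far as we know, both questions were open for graphs with cycles. The closest negative result is due to Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}. They make a walk on $\Z^2$ transient by raising weights within bounded limits, but according to a rule designed to favour one direction.

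We answer both questions in the negative. All walks start from the origin.

\begin{theo}\label{T1}
There is a connected subgraph of $\Z^2$, with maximal degree $3$, on which the once-reinforced random walk is transient for every $a\neq1$.
\end{theo}

For $a=1$ the walk is recurrent on every subgraph of $\Z^2$. If $a$ is restricted to a compact set, the graph can be taken periodic and of bounded width.

\begin{theo}\label{T2}
Let $K$ be a compact subset of $(0,\infty)\setminus\{1\}$. There are an integer $N$ and a connected subgraph $G$ of the ladder $\Z\times\{0,\dots,N\}$, with maximal degree $3$ and invariant under a non-trivial horizontal translation, such that:
\begin{enumerate}
\item If $a\in K$, there is a constant $\gamma(a)>0$ such that $X_n/n\to(\gamma(a),0)$ almost surely.
\item If $a$ is close enough to $1$, or if $a$ is large enough, the walk is recurrent.
\end{enumerate}
\end{theo}

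Thus, as $a$ increases from $1$, the walk can be recurrent, then ballistic, then recurrent again. We do not settle the conjectures for $\Z^2$ and for the full ladders. The theorems show that no argument valid for all their subgraphs can prove them.

Our method comes from the work of Basdevant and Singh \cite{BS2} on cookie random walks. They read the walk along space and obtain a branching process with migration, whose mean migration is given by the total drift stored at a site. They then apply to this process a function adapted to its diffusion limit and sum the Taylor remainders. We use this scheme twice. First, on a periodic chain of finite graphs, it shows that the once-reinforced walk behaves like a cookie walk with an explicit total drift $\delta$. The thresholds $\delta=1$ and $\delta=2$ are those found for cookie walks in \cite{Zerner,BS1,KZ}. Second, it lets us compute the net flow through a long loop while the walk discovers it from both ends. If the loop is slightly asymmetric, this flow is not zero. The loop then acts as a cookie, and enough loops make $\delta$ as large as we wish.

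Several other tools are borrowed. The martingale of Lemma \ref{mart} is a continuous-time form of the one used for ladders in \cite{Sellke,Vervoort,KSS}. The gluing of independent walks is a version of Rubin's construction \cite{Davis}. The Lyapunov functions of Section \ref{S3} go back to Lamperti \cite{Lamperti}. The Gamma laws of Section \ref{S4} are familiar from T\'oth's Ray--Knight theorems \cite{Toth} and from perturbed Brownian motion \cite{CPY}.

The branching process is constructed in Section \ref{S2}, and Section \ref{S3} derives the criteria for transience and positive speed. Section \ref{S4} computes the flow through a loop, using three estimates proved in Section \ref{S5}. The graphs are built in Section \ref{S6}.

\section{The process $Z$}\label{S2}

We run the walk in continuous time: each edge at the current position is crossed at a rate equal to its weight. Let $\ell_t(x)$ be the time spent at $x$ before $t$. A vertex is visited finitely often if and only if its total local time is finite. The constants $c$, $C$ and those implicit in $O(\cdot)$ are uniform when $a$ ranges over a compact subset of $(0,\infty)$.

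A \emph{block} $B$ is a finite connected graph with two distinct \emph{terminals}, a left one $u$ and a right one $v$. Exchanging them gives the block $B^*$. Let $|B|$ be the number of edges, and let $R$ be the effective resistance between $u$ and $v$ for unit conductances. Let $h$ be the function that is harmonic off $\{u,v\}$ with $h(u)=0$ and $h(v)=1$. Orient each edge $e$ in the direction of its first crossing, from $e^-$ to $e^+$, and put
\[
\Phi_t=\sum_{e\text{ crossed by time }t}\big(h(e^+)-h(e^-)\big).
\]
For the walk on $B$ started from $u$, we define
\begin{equation}\label{delta}
\delta=\delta(B)=(1-a)\,\E[\Phi_\infty],\qquad \rho=R/a .
\end{equation}
For instance, a single edge has $\delta=1-a$.

\begin{lemm}\label{mart}
Consider the walk on a block, started from any vertex.
\begin{enumerate}
\item[\rm(a)] $M_t=h(X_t)+(a-1)\Phi_t-\rho^{-1}(\ell_t(u)-\ell_t(v))$ is a martingale.
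\item[\rm(b)] If $T$ is a stopping time with $\ell_T(u)\le z$, then for every vertex $x$,
\[
\E[\ell_T(x)]\le z+C|B|,\qquad \E\Big[\sup_{t\le T}(\ell_t(u)-\ell_t(v))^2\Big]\le CR\,(z+|B|),
\]
where $C$ does not depend on the block.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\nabla h=h(y)-h(x)$ for an edge from $x$ to $y$. An old edge is crossed at rate $a$ and changes $h(X)+(a-1)\Phi$ by $\nabla h$. A new edge is crossed at rate $1$ and changes it by $a\nabla h$. The drift at $x$ is therefore $a\sum_{y\sim x}\nabla h$. This equals $1/\rho$ at $u$, $-1/\rho$ at $v$ and $0$ elsewhere, which proves (a).

The sum of $(\nabla h)^2$ over the edges is $1/R$, and $R\le|B|$. By the Cauchy--Schwarz inequality, $R|\Phi_t|\le\sqrt{R|B|}\le|B|$. Optional stopping at $T\wedge t$, applied with the terminals $u$ and $x$, gives the first bound in (b). Consequently
\[
\E\langle M\rangle_T\le\max(a,a^2)\sum_x\E[\ell_T(x)]\sum_{y\sim x}(\nabla h)^2\le C\,\frac{z+|B|}{R},
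\]
and the second bound follows from Doob's inequality.
\end{proof}

Suppose that a graph is the union of two connected graphs having a single vertex $w$ in common, and that the walk starts in the first. Take independent walks on the two pieces, the second one started from $w$. When both are at $w$, let both clocks run. When one is away from $w$, follow it and freeze the other. The resulting process has the jump rates of the walk on the whole graph. We refer to this construction as \emph{gluing}.

Given blocks $B_1,B_2,\dots$, their \emph{chain} is obtained by identifying the right terminal of $B_i$ with the left terminal of $B_{i+1}$. We call this vertex $x_i$, and $x_0$ is the left terminal of $B_1$. The walk on the chain, started from $x_0$, is glued from independent walks on the blocks, each started from its left terminal. Let $T_n$ be the hitting time of $x_n$, which is almost surely finite.

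For the walk on a block started from $u$, and for $z\ge0$, put
\[
\tau(z)=\inf\{t:\ell_t(v)>z\},\qquad F(z)=\ell_{\tau(z)}(u).
\]
The random function $F$ is finite, non-decreasing and unbounded, and it has no fixed discontinuity. Let $\tau_i$ and $F_i$ denote these objects for the walk on $B_i$. The $F_i$ are independent.

\begin{prop}\label{RK}
For $0\le i<n$, almost surely,
\[
\ell_{T_n}(x_i)=F_{i+1}\circ\dots\circ F_n(0).
\]
Moreover, for $1\le i\le n$, at time $T_n$ the walk on $B_i$ has been run up to its own time $\tau_i(\ell_{T_n}(x_i))$.
\end{prop}

\begin{proof}
We use downward induction on $i$. At time $T_n$ the walk on $B_n$ has just reached its right terminal, so its clock shows $\tau_n(0)$. For $i<n$, the walk on $B_i$ is at its right terminal, with local time $z=\ell_{T_n}(x_i)$ there. By induction, $z$ is independent of this walk, so almost surely none of its excursions starts at local time exactly $z$. Its clock therefore shows $\tau_i(z)$, and $\ell_{T_n}(x_{i-1})=F_i(z)$.
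\end{proof}

When all the blocks are copies of $B$, the local times read from right to left thus form the Markov chain
\[
Z_0=0,\qquad Z_{n+1}=F_{n+1}(Z_n).
\]
The next lemma says that $Z$ behaves like a critical branching process with mean migration $\rho(1-\delta)$.

\begin{lemm}\label{mom}
Fix a block. For $z\ge0$ and every fixed $p\ge1$,
\begin{align*}
\E[F(z)-z]&=\rho(1-\delta)+O\big((1+z)^{-1}\big),\\
\E[(F(z)-z)^2]&=2\rho z+O\big((1+z)^{1/2}\big),\\
\E[|F(z)-z|^p]&=O\big((1+z)^{p/2}\big).
\end{align*}
Moreover $\P\{F(z)=F(0)\}\ge e^{-Cz}$, and the expected number of jumps before $\tau(z)$ lies between $cz$ and $C(1+z)$.
\end{lemm}

\begin{proof}
We have $\tau(z)\ge z$, and $\E[\tau(z)]\le C(1+z)$ by Lemma \ref{mart}(b) applied to $B^*$. This gives the bounds on the number of jumps. The equality $F(z)=F(0)$ holds if the first stay at $v$ lasts longer than $z$, which gives the bound $e^{-Cz}$.

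Let $\sigma$ be the first time at which the walk is at $v$ and has crossed every edge. The pair formed by the trace and the position is a finite Markov chain, so $\sigma$ has moments of all orders. Optional stopping gives
\[
\E[F(z)-z]=\rho\big(1+(a-1)\E[\Phi_{\tau(z)}]\big).
\]
Since $\Phi_{\tau(z)}=\Phi_\infty$ unless $\sigma>z$, the first estimate follows.

After $\sigma$, the process is a simple random walk with rate $a$ per edge. Excursions from $v$ that reach $u$ occur at rate $1/\rho$ in the local time at $v$. Each of them spends at $u$ an exponential time of mean $\rho$. Put $\zeta=\ell_\sigma(v)$. Using an independent process on $[0,\zeta]$, we can build a compound Poisson process $S$ with these characteristics such that $F(z)-F(\zeta)=S(z)-S(\zeta)$ for $z\ge\zeta$. Then $\sup_z|F(z)-S(z)|\le\sigma+S(\zeta)$, and this variable has moments of all orders. The process $S$ has mean $z$, variance $2\rho z$ and centred moments $O((1+z)^{p/2})$. The other two estimates follow.
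\end{proof}

\section{The total local time at the origin}\label{S3}

In this section all the blocks of the chain are copies of $B$. Our aim is the following criterion.

\begin{prop}\label{crit}
If $\delta<1$, the walk on the chain is recurrent. If $\delta>1$, it is transient, and the index of the block occupied after $n$ jumps, divided by $n$, converges almost surely to a constant. This constant is zero if $\delta<2$ and positive if $\delta>2$.
\end{prop}

Let $Y_i$ be the total local time at $x_i$, and write $Y=Y_0$. By Proposition \ref{RK}, $Y_i$ is the increasing limit of $F_{i+1}\circ\dots\circ F_n(0)$ as $n\to\infty$. Hence $Z_n$ increases stochastically to $Y$. The event $\{Y<\infty\}$ belongs to the tail field of the $F_i$, so its probability is $0$ or $1$. In the second case $Y_0=F_1(Y_1)$, and the law of $Y$ is invariant for $Z$.

Write $Q\varphi(z)=\E[\varphi(F(z))]$. For $\beta>0$ and $\varphi(z)=(1+z)^\beta$, we have
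\begin{align}
Q\varphi(z)-\varphi(z)&=\rho\beta(\beta-\delta)(1+z)^{\beta-1}+O\big((1+z)^{\beta-3/2}\big),\label{tay}\\
\E\big[(\varphi(F(z))-\varphi(z))^2\big]&=O\big((1+z)^{2\beta-1}\big).\label{tay2}
\end{align}
Indeed, on $\{|F(z)-z|\le(1+z)/2\}$ we use Taylor's formula and Lemma \ref{mom}. The complement has probability $O((1+z)^{-p})$ for every $p$, so its contribution is negligible by the Cauchy--Schwarz inequality.

\begin{lemm}\label{Ymom}
\begin{enumerate}
\item[\rm(a)] If $1<\beta<\delta$, then $\E[(1+Y)^{\beta-1}]<\infty$.
\item[\rm(b)] If $\beta>\max(\delta,0)$ and $Y<\infty$ almost surely, then $\E[(1+Y)^{\beta-1}]=\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By (\ref{tay}), $Q\varphi-\varphi\le C-c(1+z)^{\beta-1}$. Summing along the chain gives
\[
c\sum_{k<n}\E[(1+Z_k)^{\beta-1}]\le1+Cn .
\]
The terms increase to $\E[(1+Y)^{\beta-1}]$, which is therefore at most $C/c$.

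(b) Choose $z_0$ such that $Q\varphi>\varphi$ on $[z_0,\infty)$, and put $\psi=(\varphi-\varphi(z_0))^+$. Then $Q\psi>\psi$ everywhere: below $z_0$ this holds because $F(z)$ has unbounded support. For $0<\lambda\le1$, let $\chi_\lambda(x)=(1-e^{-\lambda x})/\lambda$. Uniformly in $\lambda$ and $x,x'\ge0$,
\[
\chi_\lambda(x')-\chi_\lambda(x)\ge\chi_\lambda'(x)(x'-x)-C\,\frac{(x'-x)^2}{1+x}.
\]
For $x'\ge x/2$ this follows from $|\chi_\lambda''|\le C/(1+x)$ on $[x/2,\infty)$. For $x'<x/2$ it follows from $0\le\chi_\lambda'\le1$ and $|\chi_\lambda''|\le1$. With (\ref{tay2}), we see that $\psi_\lambda=\chi_\lambda\circ\psi$ satisfies
\[
Q\psi_\lambda(z)-\psi_\lambda(z)\ge-C(1+z)^{\beta-1}.
\]
Since $\psi_\lambda$ is bounded, invariance gives $\E[(Q\psi_\lambda-\psi_\lambda)(Y)]=0$. If $(1+Y)^{\beta-1}$ were integrable, Fatou's lemma as $\lambda\to0$ would give $\E[(Q\psi-\psi)(Y)]\le0$, a contradiction.
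\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
If $\delta<1$, Lemma \ref{Ymom}(b) with $\beta<1$ shows that $Y=\infty$ almost surely. If $\delta>1$, then $Y<\infty$ by (a). The same lemma shows that $\E[Y]$ is infinite for $1<\delta<2$ and finite for $\delta>2$.

Assume $\delta>1$. Let $N_i$ be the total number of jumps in $B_i$, and let $N_i^k$ be the number of those made before $T_{i+k}$. By Proposition \ref{RK}, these are shift-covariant functions of the i.i.d.\ walks on $B_i,B_{i+1},\dots$, so they form stationary ergodic sequences. By Lemma \ref{mom}, $\mu=\E[N_1]$ is finite if and only if $\E[Y]$ is. The number of jumps before $T_n$ lies between $\sum_{i\le n-k}N_i^k$ and $\sum_{i\le n}N_i$. Letting $n$ and then $k$ tend to infinity, we find that this number divided by $n$ converges to $\mu$.

Finally, on the event $\{F_i(Y_i)=F_i(0)\}$ the walk never returns to $x_{i-1}$ after $T_i$. This event has positive probability by Lemma \ref{mom}, so the indices $i$ for which it occurs have positive density. Hence the distance from the current block to the furthest visited block is negligible compared with the index of the latter. The limit in the statement is $1/\mu$.
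\end{proof}

We shall also need two estimates that are uniform in $a$.

\begin{lemm}\label{unif}
Let $K\subset(0,\infty)$ be compact.
\begin{enumerate}
\item[\rm(a)] If $\delta<1$ for all $a\in K$, then $\sup_{a\in K}\E[(1+Z_n)^{-1}]\to0$.
\item[\rm(b)] If $\delta\ge3$ for all $a\in K$, there is $A<\infty$ such that, for all $a\in K$, $n\ge1$, $z\ge0$ and $y>0$,
\[
\P\{F_1\circ\dots\circ F_n(z)>y\}\le\frac{A(1+z)^2}{n}+\frac Ay .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The variable $Z_n$ has the law of an occupation time of a finite Markov chain whose rates are continuous in $a$. Thus $\E[(1+Z_n)^{-1}]$ is continuous in $a$. It decreases to $0$, and Dini's theorem applies.

(b) Take $\beta=2$. The proof of Lemma \ref{Ymom}(a) bounds $\E[Y]$ uniformly on $K$, and (\ref{tay}) gives $Q\varphi-\varphi\le-1+C\1_{[0,z_1]}$ for some $z_1$. Run the chain from $z$ and from $0$ with the same maps, and let $\nu$ be the time at which the two copies merge. Whenever the upper copy is in $[0,z_1]$, they merge at the next step with probability at least $e^{-Cz_1}$. Therefore $\E[\nu\wedge n]\le(1+z)^2+Ce^{Cz_1}$. The probability in the statement is at most $\P\{\nu>n\}+\P\{Y>y\}$, and Markov's inequality concludes.
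\end{proof}

\section{The flow through an arch}\label{S4}

From now on $K$ is a compact subset of $(0,\infty)\setminus\{1\}$. We first need a symmetric block whose parameter differs from that of an edge. Let $\mathcal C_q$ be the cycle of length $q$, with two adjacent vertices as terminals.

\begin{lemm}\label{ring}
There is an even integer $q\ge4$ such that $\delta(\mathcal C_q)<1-a$ for all $a\in K$.
\end{lemm}

\begin{proof}
Label the vertices by $\Z/q\Z$, with $u=0$ and $v=1$. Then $h(k)=(q-k)/(q-1)$ for $1\le k\le q$. The trace is an arc, and each new edge extends it outwards at one of its ends. Let $k$ be the number of edges first crossed in the positive direction. Both ends finish at the vertex $k$, so $\Phi_\infty=2h(k)$. The variables $k$ and $q-k$ have the same law, and $h(k)+h(q-k)=q/(q-1)$ for $0<k<q$. Hence
\[
\E[\Phi_\infty]=\frac{q}{q-1}(1-\pi_q),\qquad \pi_q=\P\{k\in\{0,q\}\}.
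\]
Suppose that the walk is at one end of an arc of $j$ edges. The resistances to the two exits are $1$ and $1+j/a$, so the next extension is at the same end with probability $(a+j)/(2a+j)$. It follows that
\[
\pi_q=\prod_{j=1}^{q-1}\frac{a+j}{2a+j},\qquad \delta(\mathcal C_q)-(1-a)=\frac{(1-a)(1-q\pi_q)}{q-1}.
\]
The product is decreasing in $a$ and equals $2/(q+1)$ at $a=1$. So $q\pi_q>1$ for $a<1$. For $a\ge a_0>1$ we have $q\pi_q=O(q^{1-a_0})$, which is less than $1$ for large $q$. In both cases the last expression is negative.
\end{proof}

Fix such a $q$. A \emph{bead} is the block made of an edge, a copy of $\mathcal C_q$ and another edge, in series. It has an automorphism exchanging its terminals. By gluing, the parameter $\delta$ of blocks in series is the average of their parameters, weighted by their resistances. The parameter of a bead is therefore
\[
1-a-\kappa,\qquad\text{where $\kappa=\kappa(a)$ is continuous and positive on $K$.}
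\]
Both edges and beads have $\delta<1$.

An \emph{arch} $H$ is a chain of $n$ blocks $b_1,\dots,b_n$, of which the first ones are beads and the others are single edges. Its junctions are $x_0,\dots,x_n$, and its resistance is $R_H$. Let $g$ be the harmonic function on $H$ with $g(x_0)=0$ and $g(x_n)=1$. For a walk on a finite graph containing $H$, put
\[
\Psi=\sum_{e\in H}\big(g(e^+)-g(e^-)\big),
\]
where each edge is again oriented by its first crossing. The following proposition is the main step of the paper.

\begin{prop}\label{arch}
For every sufficiently small $r>0$, there is $c_*>0$ with the following property. For $L\ge1$, let $G_L$ be a connected graph with $O(L)$ edges, containing an arch $H$ with at least $cL$ blocks. Assume that:
\begin{itemize}
\item $H$ is attached to the rest of $G_L$ only at $x_0$ and $x_n$;
\item these two vertices are joined outside $H$ by a path of bounded length;
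\item the proportion of $R_H$ due to the beads tends to $r$.
\end{itemize}
Then, for the walk on $G_L$ started from a vertex outside $H\setminus\{x_0,x_n\}$,
\[
\limsup_{L\to\infty}\ \sup_{a\in K}\ (1-a)\E[\Psi]\le-c_* .
\]
\end{prop}

Here is the informal picture. The short path keeps the local times at $x_0$ and $x_n$ almost equal, so the arch is explored from both ends until two fronts meet. For the same resistance, beads delay a front more than edges do. The front coming from $x_n$ therefore has an advantage, and on average the arch carries the walk from $x_n$ to $x_0$. This happens only while the arch is being discovered, just as a cookie acts only once.

\begin{proof}[Proof of Proposition \ref{arch}]
By compactness, we may let $a$ vary with $L$ and converge to a point of $K$, which we also denote by $a$. Put $y_k=g(x_k)$, $r_k=y_k-y_{k-1}$ and $\delta_k=\delta(b_k)$. Note that $r_k=O(1/L)$.

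We first separate the two fronts. Let $\widetilde G$ be obtained from $G_L$ by replacing $H$ with two pendant copies of $H$. The first is attached only at $x_0$, and the second only at $x_n$. By gluing, the walk on $\widetilde G$ induces independent walks on the two copies.

Let $t_k$ be the time at which the walk on $\widetilde G$ first visits the junction $x_k$ of the first copy. Let $t_k'$ be the corresponding time for the second copy, with the convention $t_0=t_n'=0$. Put
\[
\Lambda_k=\ell_{t_k}(x_0),\qquad\Lambda_k'=\ell_{t_k'}(x_n),\qquad J=\min\{k\ge1:t_k>t_k'\}.
\]
The variables $\Lambda_k$ and $\Lambda_k'$ are independent, since each depends only on the walk induced on one copy. As $t_k$ increases and $t_k'$ decreases with $k$, we have $\{J>k\}=\{t_k<t_k'\}$.

The fronts meet at the block $b_J$, at time $T=\max(t_{J-1},t_J')$. This is the first time at which, for some $i$, both $t_{i-1}$ and $t_i'$ have passed. Before $T$, the parts of the two copies that have been explored correspond to disjoint parts of $H$. We can therefore couple the walks on $G_L$ and $\widetilde G$ so that they agree up to time $T$.

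Let $\alpha(y)=a+\kappa\1_{\{y\le r\}}$. For $0<y<1$, let $\Lambda(y)$ and $\Lambda'(y)$ be independent variables with
\begin{equation}\label{lap}
\begin{aligned}
\E[e^{-\lambda\Lambda(y)}]&=\exp\Big(-\int_0^y\frac{\lambda\,\alpha(w)}{1+\lambda w}\,dw\Big),\\
\E[e^{-\lambda\Lambda'(y)}]&=\exp\Big(-\int_0^{1-y}\frac{\lambda\,\alpha(1-w)}{1+\lambda w}\,dw\Big).
\end{aligned}
\end{equation}
For $w>0$, the function $\lambda/(1+\lambda w)$ is the Laplace exponent of a compound Poisson variable. So these variables exist, and adding a non-negative function to $\alpha$ adds an independent non-negative variable. Let $\Gamma,\Gamma',\Gamma''$ be independent Gamma variables with scale $1$ and shapes $a,a,\kappa$. Then, in law,
\begin{equation}\label{gam}
\Lambda(y)=y\Gamma+(y\wedge r)\Gamma'',\qquad \Lambda'(y)=(1-y)\Gamma'\quad\text{for }y\ge r,
\end{equation}
while $\Lambda'(y)$ stochastically dominates $(1-y)\Gamma'$ for $y<r$. Put
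\[
f(y)=\P\{\Lambda(y)<\Lambda'(y)\}.
\]
We need the following estimates, whose proofs are given in Section \ref{S5}.

\begin{lemm}\label{tech}
Let $L\to\infty$. In {\rm(a)} and {\rm(b)}, assume that $k=k(L)$ satisfies $y_k\to y\in(0,1)$.
\begin{enumerate}
\item[\rm(a)] $(a/R_H)(\Lambda_k,\Lambda_k')$ converges in law to $(\Lambda(y),\Lambda'(y))$.
\item[\rm(b)] $\P\{J>k\}\to f(y)$.
\item[\rm(c)] $(1-a)\E[\Psi]=\sum_{k=1}^nr_k\delta_k\big(\P\{J\ge k\}-\P\{J\le k\}\big)+o(1)$.
\end{enumerate}
\end{lemm}

By (b), (c) and bounded convergence, $(1-a)\E[\Psi]$ tends to
\[
\Delta=(1-a)\int_0^1(2f(y)-1)\,dy-\kappa\int_0^r(2f(y)-1)\,dy .
\]
It remains to show that $\Delta$ is negative, uniformly on $K$. Define
\[
\bar f(y)=\P\{y\Gamma+r\Gamma''<(1-y)\Gamma'\},\qquad \eta(r)=\sup_{a\in K}\big(1-\bar f(r)\big).
\]
Then $\eta(r)\to0$ as $r\to0$. By (\ref{gam}), $f=\bar f$ on $[r,1)$, and both functions lie in $[1-\eta(r),1]$ on $(0,r)$. Moreover
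\[
\int_0^1\bar f(y)\,dy=\E\Big[\frac{(\Gamma'-r\Gamma'')^+}{\Gamma+\Gamma'}\Big]=\frac12-\E\Big[\frac{\min(\Gamma',r\Gamma'')}{\Gamma+\Gamma'}\Big].
\]
Consequently
\[
\Delta\le2(a-1)\,\E\Big[\frac{\min(\Gamma',r\Gamma'')}{\Gamma+\Gamma'}\Big]-\kappa r+Cr\eta(r).
\]
If $a<1$, the first term is negative. If $a>1$, we use $\E[\Gamma'']=\kappa$ and $\E[1/(\Gamma+\Gamma')]=1/(2a-1)$ to bound it by $2(a-1)\kappa r/(2a-1)$. In both cases
\[
\Delta\le-\frac{\kappa r}{\max(1,2a-1)}+Cr\eta(r).
\]
For small $r$, this is at most a negative constant $-c_*$ for all $a\in K$.
\end{proof}

\section{Technical estimates}\label{S5}

We keep the notation of the previous proof. There are only two types of blocks in an arch, so the constants of Lemma \ref{mom} do not depend on $L$. Let $\varepsilon_j$ be the largest value of $\E[(1+Z_j)^{-1}]$ over $a\in K$ and over the two homogeneous chains, one of edges and one of beads. By Lemma \ref{unif}(a), $\varepsilon_j\to0$.

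\subsection{Proof of (a) of Lemma \ref{tech}}

By independence, it is enough to treat each coordinate. We consider $\Lambda_k$; the proof for $\Lambda_k'$ is the same with the arch reversed. Let $V_i$ be the local time at the junction $x_i$ of the first copy at time $t_k$. By Proposition \ref{RK},
\[
V_k=0,\qquad V_{i-1}=F_i(V_i),\qquad V_0=\Lambda_k .
\]
Lemma \ref{mom} gives $\E[F_i(z)]\le z+C$ and $\E[F_i(z)^2]\le z^2+C(1+z)$. Hence $\E[V_i^2]\le CL^2$.

If $i+j\le k$ and $b_{i+1},\dots,b_{i+j}$ are of the same type, then $\E[(1+V_i)^{-1}]\le\varepsilon_j$ by monotonicity. For fixed $j$, this covers all but $O(j)$ indices. Therefore
\begin{equation}\label{small}
\sum_{i\le k}\E[(1+V_i)^{-1}]=o(L).
\end{equation}

Fix $\lambda>0$, and let $\rho_i=r_iR_H/a$ be the parameter $\rho$ of $b_i$. Put
\[
\theta_i=\frac a{R_H}\cdot\frac{\lambda}{1+\lambda y_i},\qquad E_i=\E[e^{-\theta_iV_i}].
\]
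Then $\theta_i=O(1/L)$ and $1/\theta_i-1/\theta_{i-1}=\rho_i$. Thus
\begin{equation}\label{ric}
\theta_{i-1}-\theta_i=\rho_i\theta_{i-1}^2+O(L^{-3}).
\end{equation}
With $\theta=\theta_{i-1}$, Taylor's formula and Lemma \ref{mom} give
\begin{align*}
\E[e^{-\theta F_i(z)}]={}&e^{-\theta z}\big(1-\theta\rho_i(1-\delta_i)+\theta^2\rho_iz\big)\\
&+O\big(\theta(1+z)^{-1}+\theta^2(1+z)^{1/2}+\theta^3(1+z)^{3/2}\big).
\end{align*}
By (\ref{ric}), the first term on the right equals
\[
e^{-\theta_iz}\big(1-\theta_i\rho_i(1-\delta_i)\big)+O\big(L^{-2}+L^{-3}z+L^{-4}z^2\big).
\]
Substituting $z=V_i$, which is independent of $F_i$, we obtain
\[
E_{i-1}=E_i\Big(1-\frac{\lambda r_i(1-\delta_i)}{1+\lambda y_i}\Big)+O\big(L^{-3/2}+L^{-1}\E[(1+V_i)^{-1}]\big).
\]
For large $L$ the factors lie in $[0,1]$, and by (\ref{small}) the errors add up to $o(1)$. Since $E_k=1$,
\[
\E[e^{-\lambda a\Lambda_k/R_H}]=E_0=\prod_{i=1}^k\Big(1-\frac{\lambda r_i(1-\delta_i)}{1+\lambda y_i}\Big)+o(1).
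\]
Now $1-\delta_i$ equals $a+\kappa$ for a bead and $a$ for an edge, so the product converges to the first expression in (\ref{lap}). \qed

\subsection{Proof of (b) of Lemma \ref{tech}}

At time $t_k$, the walk on the second copy is frozen at $x_n$, with local time $\ell_{t_k}(x_n)$ there. Hence
\[
\{\ell_{t_k}(x_n)<\Lambda_k'\}\subset\{J>k\}\subset\{\ell_{t_k}(x_n)\le\Lambda_k'\}.
\]
View $\widetilde G$ as a block with terminals $x_0$ and $x_n$. It has $O(L)$ edges and bounded resistance. Fix $A>0$, and apply Lemma \ref{mart}(b) with $z=AL$ and the stopping time $t_k\wedge\inf\{t:\ell_t(x_0)>AL\}$. This gives
\[
\E\big[(\ell_{t_k}(x_n)-\Lambda_k)^2;\ \Lambda_k<AL\big]\le C(A+1)L .
\]
By (a), $\Lambda_k/L$ is tight. It follows that $(\ell_{t_k}(x_n)-\Lambda_k)/L\to0$ in probability. The variable $\Lambda(y)-\Lambda'(y)$ has no atom, by (\ref{gam}) and independence, so (b) follows from (a). \qed

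\subsection{Proof of (c) of Lemma \ref{tech}}

Let $h_k$ be the harmonic function on $b_k$ equal to $0$ at $x_{k-1}$ and to $1$ at $x_k$. Let $\Phi_k$ be the sum of $h_k(e^+)-h_k(e^-)$ over the edges of $b_k$, for the walk on $G_L$. Then $\Psi=\sum_kr_k\Phi_k$. Let $\Phi_k^{(1)}$ and $\Phi_k^{(2)}$ be the same sums for the two copies of $b_k$ in $\widetilde G$. All these variables are bounded by a constant.

The event $\{J\ge k\}=\{t_{k-1}<t_{k-1}'\}$ is determined at time $t_{k-1}$. The walk on the first copy of $b_k$ has not started before that time and is independent of the past. Likewise, $\{J\le k\}$ is determined at time $t_k'$ and is independent of the walk on the second copy of $b_k$. By (\ref{delta}) and the symmetry of $b_k$,
\begin{equation}\label{ind}
(1-a)\E\big[\Phi_k^{(1)}\1_{\{J\ge k\}}+\Phi_k^{(2)}\1_{\{J\le k\}}\big]=\delta_k\big(\P\{J\ge k\}-\P\{J\le k\}\big).
\end{equation}

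Fix $j\ge1$. Consider an index $k$ such that $b_{k-j},\dots,b_{k+j}$ exist and are of the same type; this excludes $O(j)$ indices. Let $U_k$ be the event that some edge of the first copy of $b_k$ is still uncrossed at time $t_{k+j}$. By Proposition \ref{RK}, the walk on that block has by then been run up to its own time $\tau(Z_j)\ge Z_j$, where $Z_j$ is independent of it. With $\sigma$ as in the proof of Lemma \ref{mom},
\[
\P(U_k)\le\P\{\sigma>Z_j\}\le C\varepsilon_j .
\]
The same bound holds for the event $U_k'$ that some edge of the second copy of $b_k$ is uncrossed at time $t_{k-j}'$.

If $J>k+j$, then $t_{k+j}\le T$. Outside $U_k$, all the edges of $b_k$ are then oriented while the two walks agree, so $\Phi_k=\Phi_k^{(1)}$. Similarly, $\Phi_k=\Phi_k^{(2)}$ if $J<k-j$ and $U_k'$ fails. Therefore
\[
\E\big|\Phi_k-\Phi_k^{(1)}\1_{\{J\ge k\}}-\Phi_k^{(2)}\1_{\{J\le k\}}\big|\le C\big(\P\{|J-k|\le j\}+\varepsilon_j\big).
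\]
Multiply by $r_k$ and sum over $k$. Since $\sum_k\P\{|J-k|\le j\}\le2j+1$, the total, including the excluded indices, is $O(j/L+\varepsilon_j)$. We let $L$ and then $j$ tend to infinity, and conclude with (\ref{ind}). \qed

\section{Proof of the theorems}\label{S6}

We first assemble many arches into one block.

\begin{prop}\label{block}
Let $K\subset(0,\infty)\setminus\{1\}$ be compact. There is a block $B$ such that
\[
\delta(B)\ge3\quad\text{and}\quad\delta(B^*)\le0\qquad\text{for all }a\in K .
\]
It is a subgraph of $\Z^2$ with maximal degree $3$, contained in the upper half-plane. Its terminals have degree $1$ and lie on the horizontal axis, and all its other vertices have abscissae strictly between those of the terminals.
\end{prop}

\begin{proof}
Take $q$ from Lemma \ref{ring}, and write $q=2d+2$ and $s=d+2$. Fix $\epsilon\in(0,1/3)$ and integers $m,L\ge1$. The \emph{base} of $B$ is the horizontal segment from $u=(-(m+1)s,0)$ to $v=((m+1)s,0)$.

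For $1\le j\le m$, add the lattice path that goes up from $(js,0)$ to $(js,L+j)$, then left to $(-js,L+j)$, and then down to $(-js,0)$. Divide its first $3\lfloor\epsilon L\rfloor$ edges into consecutive triples. Complete the middle edge of each triple into the boundary of a rectangle of height $1$ and width $d$, lying to the right of the path. Each triple becomes a bead, and the path becomes an arch $H_j$ with $x_0=(js,0)$ and $x_n=(-js,0)$. The arches are nested and pairwise disjoint, and $B$ has the stated geometric properties.

Let $R_0$ be the resistance of a bead. As $L\to\infty$, the proportion of the resistance of $H_j$ due to the beads tends to
\[
r=\frac{\epsilon R_0}{2+\epsilon(R_0-3)} .
\]
We choose $\epsilon$ so small that Proposition \ref{arch} applies. The resulting constant $c_*$ does not depend on $m$.

Keep $m$ fixed and let $L\to\infty$. The resistance of each arch tends to infinity, so on the base the harmonic function $h$ of $B$ converges to the linear function. The edges of the base therefore contribute at most $|a-1|+o(1)$, in absolute value, to $\delta(B)$.

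On $H_j$ we have $h=h(x_0)+(h(x_n)-h(x_0))g$, and $h(x_n)-h(x_0)\to-j/(m+1)$. By Proposition \ref{arch}, this arch contributes at least $c_*j/(m+1)-o(1)$ to $\delta(B)$. Summing over $j$, we get, uniformly on $K$,
\[
\delta(B)\ge\frac{mc_*}2-|a-1|-o(1).
\]
For $B^*$, the function $h$ is replaced by $1-h$ and the walk starts from $v$. Proposition \ref{arch} also applies to this starting point, and gives
\[
\delta(B^*)\le-\frac{mc_*}2+|a-1|+o(1).
\]
It suffices to choose $m$ large and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G$ be the union of translates of the block $B$ of Proposition \ref{block}, placed end to end along the whole horizontal axis, with a terminal at the origin. It is a periodic subgraph of a ladder, with maximal degree $3$. The walk on $G$ is glued at the origin from independent walks on a chain of copies of $B$, on the right, and on a chain of copies of $B^*$, on the left.

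Let $a\in K$. By Proposition \ref{crit}, the left walk is recurrent, and the right walk is transient with positive speed. The latter has a finite total local time at the origin. The former reaches this local time after finitely many jumps, so only finitely many jumps are made on the left. This proves the first assertion.

For the second, it is enough to show that $\delta(B)$ and $\delta(B^*)$ are both less than $1$, since both halves are then recurrent. For $a$ close to $1$ this follows from $|\delta|\le|1-a|\,|B|$. For large $a$, we show that $\delta\to-\infty$ for every block.

Let $A$ be the set of crossed edges and $V(A)$ the set of visited vertices. Until a new edge is crossed, the walk moves at rate $a$ along the edges of $A$, and this motion has the uniform law on $V(A)$ as its invariant law. As $a\to\infty$, the next new oriented edge therefore becomes uniformly distributed among the uncrossed oriented edges with tail in $V(A)$. Hence $\E[\Phi_\infty]$ converges to its value for the growth process $(A_t)$ in which each such oriented edge is added at rate $1$. This value is
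\[
\E\int_0^\infty\sum_{x\in V(A_t)}\ \sum_{y\sim x,\ \{x,y\}\notin A_t}(h(y)-h(x))\,dt .
\]
We may drop the restriction $\{x,y\}\notin A_t$, because the two orientations of an edge of $A_t$ cancel. By harmonicity, the double sum then equals $R^{-1}\1_{\{v\notin V(A_t)\}}$. The limit of $\E[\Phi_\infty]$ is thus strictly positive, and $\delta=(1-a)\E[\Phi_\infty]\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $k\ge1$, let $K_k=\{a:1/k\le|\log a|\le k\}$. Let $B^{(k)}$ be the block given by Proposition \ref{block} for $K_k$, and let $A_k$ be the corresponding constant in Lemma \ref{unif}(b). Put
\[
z_k=2^kA_k,\qquad n_k=\big\lceil2^kA_k(1+z_{k+1})^2\big\rceil .
\]
Let $G$ be the chain made of $n_1$ copies of $B^{(1)}$, followed by $n_2$ copies of $B^{(2)}$, and so on, placed along the positive horizontal axis from the origin. It is a connected subgraph of $\Z^2$ with maximal degree $3$.

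Fix $a\neq1$, and let $\mathcal F_k$ be the composition of the $n_k$ maps $F_i$ of the $k$th stretch. For large $k$ we have $a\in K_k$, so Lemma \ref{unif}(b) gives
\[
\P\{\mathcal F_k(z_{k+1})>z_k\}\le2^{1-k}.
\]
By the Borel--Cantelli lemma, there is almost surely a $k_0$ such that $\mathcal F_k(z_{k+1})\le z_k$ for all $k\ge k_0$. Since the maps are non-decreasing,
\[
\mathcal F_{k_0}\circ\dots\circ\mathcal F_k(0)\le z_{k_0}\qquad\text{for all }k\ge k_0 .
\]
By Proposition \ref{RK}, the total local time at the origin is at most $\mathcal F_1\circ\dots\circ\mathcal F_{k_0-1}(z_{k_0})$, which is finite. The walk is transient.
\end{proof}

\begin{rema}\rm
For a fixed block, $\delta$ is a continuous function of $a$. Consider the right half of the graph of Theorem \ref{T2}, when $K$ contains some $a_0>1$. On each of the intervals $(1,a_0)$ and $(a_0,\infty)$, the parameter $\delta$ takes every value in $(1,2)$. By Proposition \ref{crit}, both intervals contain values of $a$ for which the walk is transient with zero speed, as in the regime studied for cookie walks in \cite{BS2}.
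\end{rema}

\end{document}
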